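# Exact asymptotics of Kolmogorov widths for affinely parameterized elliptic PDEs

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Kolmogorov widths of the solution set of an elliptic PDE with $N$ affine parameters are known to be $O(\exp(-cn^{1/N}))$. We determine the best possible constant $c$ for every $N$ and every convex set of admissible coefficient values. It is given by the Monge–Ampère capacity of the parameter set in a complex domain of ellipticity. The constant is attained in every space dimension with a constant forcing term. It is also the exact rate, for almost every forcing term, of every problem whose normalized coefficients have a convex range with nonempty interior, and greedy reduced bases achieve it. When the range is a polytope, we evaluate the constant as the contrast $\kappa$ grows. Accuracy $\varepsilon$ then requires a dimension asymptotic to an explicit multiple of $(\log\kappa\,|\log\varepsilon|)^N$, and the multiple is proportional to the number of flags of the polytope.

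## 1 Introduction

We consider the family of boundary value problems
$$
-\nabla\cdot(a(x,y)\nabla u(x,y))=f(x)\ \text{ in } D,\qquad u=0\ \text{ on }\partial D,\qquad a(x,y)=\bar a(x)+\sum_{j=1}^N y_j\psi_j(x),\tag{1.1}
$$
indexed by a vector $y$ in a compact set $\Gamma\subset\mathbb R^N$. In design and control $y$ is chosen by the user, while in uncertainty quantification it is random. In both situations (1.1) must be solved for many values of $y$. Reduced basis methods do this in one low-dimensional subspace of $V=H_0^1(D)$. Their benchmark is the Kolmogorov width of the solution manifold $\mathcal M=\{u(y):y\in\Gamma\}$,
$$
d_n(\mathcal M)=\inf_{\dim W\le n}\ \sup_{y\in\Gamma}\operatorname{dist}(u(y),W).
$$
Equivalently, one studies the least dimension $n(\varepsilon)$ for which $d_n(\mathcal M)\le\varepsilon$.

For one parameter, Maday, Patera and Turinici [13] proved exponential convergence with a logarithmic dependence on the parameter range. Sharp rates in that case belong to the theory of Zolotarev numbers, see [4]. For several parameters, the analyticity of $y\mapsto u(y)$ [9] leads to
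$$
d_n(\mathcal M)\le C\exp(-c\,n^{1/N}),\tag{1.2}
$$
see [16] and the survey [14]. Explicit values of $c$ come from polynomial approximation. Bachmayr and Cohen [2] obtain one from the Neumann series. Tran, Webster and Zhang [17] obtain one by counting the multi-indices in level sets of coefficient bounds. For piecewise constant coefficients the exponent can be improved [2], and dyadic subdivision of $\Gamma$ gives estimates that are robust at high contrast [8].

All these multi-parameter results are upper estimates, and they come from particular choices of functions of $y$. Bachmayr and Cohen [2] ask for bounds on $n(\varepsilon)$ that reflect the number of terms actually required. Ohlberger and Rave [16] point out how little is known about the exact asymptotics of $d_n(\mathcal M)$. To our knowledge, the optimal constant in (1.2) and its dependence on the contrast have not been determined for any $N\ge2$.

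In this work we determine both. Suppose that $(\psi_1,\dots,\psi_N)/\bar a$ takes its values in a convex body $Q$, normalized so that $0$ is an interior point. Put
$$
\Omega_Q=\{z\in\mathbb C^N:\ 1+b\cdot z\ne0\ \text{ for all } b\in Q\},\qquad \gamma=\frac{\operatorname{cap}(\Gamma,\Omega_Q)}{(2\pi)^N N!},
$$
where $\operatorname{cap}$ is the Bedford–Taylor capacity. We prove that every such problem satisfies $n(\varepsilon)\le(\gamma+o(1))|\log\varepsilon|^N$, and that $\gamma$ cannot be lowered. If the values fill $Q$, then for almost every $f$
$$
d_n(\mathcal M)=\exp\Big(-(1+o(1))\,(n/\gamma)^{1/N}\Big).\tag{1.3}
$$
If $Q$ is a polytope and $\Gamma$ consists of all parameters of contrast at most $\kappa$, then
$$
\gamma\sim \frac{\operatorname{Flags}(Q)}{(N!)^2}\binom{2N}{N}\Big(\frac{\log\kappa}{2\pi^2}\Big)^N\qquad(\kappa\to\infty).\tag{1.4}
$$

The upper estimate follows from the solution of Kolmogorov's width problem for holomorphic functions by Zakharyuta and Nivoche [19, 15], in the form given by Bandtlow and Nivoche [3]. The main task is the converse: we must show that solutions of (1.1) are as hard to approximate as arbitrary holomorphic functions on $\Omega_Q$. Test functions concentrated at small scales recover the kernel $1/(1+b\cdot y)$ from $\mathcal M$. A quantitative form of the Aizenberg–Martineau duality [1] then recovers every holomorphic function from this kernel, at a cost that does not affect the rate. That duality is applied to matrix resolvents, for a different purpose, in [7].

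Section 2 fixes the setting. Section 3 treats the domain $\Omega_Q$ and proves the upper estimate. Section 4 finds the exact rate of separated approximation of the kernel. The main theorem is proved in Section 5. Section 6 establishes (1.4) and compares it with earlier constants.

## 2 Problem setting

Let $D\subset\mathbb R^d$, $d\ge1$, be a bounded Lipschitz domain. Let $\bar a,\psi_j\in L^\infty(D)$ be real, with $\operatorname{ess\,inf}\bar a>0$, and let $f\in V^*$. We write
$$
b(x)=(\psi_1(x),\dots,\psi_N(x))/\bar a(x),
$$
so that $a=\bar a\,(1+b\cdot y)$. The essential range of $b$ is a compact set $K\subset\mathbb R^N$. A convex body is a compact convex set with nonempty interior, and the dot product is extended bilinearly to $\mathbb C^N$.

**Assumption 1 (Uniform ellipticity).** *The sets $\Gamma$ and $Q$ are convex bodies in $\mathbb R^N$ with $0$ in their interiors, $K\subset Q$, and $1+b\cdot y>0$ for all $b\in Q$ and $y\in\Gamma$.*

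The condition $0\in\operatorname{int}Q$ is only a normalization. Indeed, for $b_0\in\operatorname{int}Q$,
$$
1+b\cdot y=(1+b_0\cdot y)\big(1+(b-b_0)\cdot y'\big),\qquad y'=\frac{y}{1+b_0\cdot y}.
$$
This substitution preserves convexity and changes the widths by bounded factors.

We equip $V$ with the inner product $\langle v,w\rangle=\int_D\bar a\,\nabla v\cdot\nabla w$. Define self-adjoint operators $B_j$ and a vector $g\in V$ by
$$
\langle B_jv,w\rangle=\int_D\psi_j\nabla v\cdot\nabla w,\qquad \langle g,w\rangle=f(w).
$$
Then $u(y)=(I+y\cdot B)^{-1}g$. For $\kappa>1$, the parameters of contrast at most $\kappa$ form the convex body
$$
\Gamma_\kappa=\{y:\ 1+b\cdot y\le\kappa\,(1+b'\cdot y)\ \text{ for all } b,b'\in Q\}.\tag{2.1}
$$

*Example 1.* The standard setting of [9, 2] is $\Gamma=[-1,1]^N$ and $\sum_j|\psi_j|\le\theta\bar a$ with $\theta<1$. Here $Q$ is the $\ell^1$ ball of radius $\theta$, and $\Gamma=\Gamma_\kappa$ with $\kappa=(1+\theta)/(1-\theta)$. After rescaling $y$ by $\theta$, the body $Q$ no longer depends on $\kappa$.

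*Example 2.* Let $a=\sum_{i=0}^Ny_i\psi_i$ with $\psi_i\ge0$ and $y\in[1,\kappa]^{N+1}$. Put $\bar a=\sum_i\psi_i$ and divide $y$ by the mean of its entries. This changes the widths by a factor of at most $\kappa$. It produces a problem with $N$ parameters in which $Q$ is a simplex and $\Gamma=\Gamma_\kappa$.

*Example 3.* Let $a=1+x\cdot y$ on a convex domain $D\subset\mathbb R^N$ containing $0$. Then we may take $K=Q=\overline D$.

## 3 Analyticity of the solutions and an upper estimate of the widths

With $dd^c=2i\partial\bar\partial$, the capacity of a compact subset $E$ of a domain $G\subset\mathbb C^N$ is
$$
\operatorname{cap}(E,G)=\sup\Big\{\int_E(dd^cv)^N:\ v\text{ plurisubharmonic (psh) on }G,\ -1\le v\le0\Big\}.
$$
It is subadditive in $E$, nonincreasing in $G$, and biholomorphically invariant. For bounded $G$ it vanishes exactly when $E$ is pluripolar. Subsets of $\mathbb R^N$ of positive Lebesgue measure are not pluripolar. For these facts and the basic properties of $(dd^c)^N$ we refer to [5, 11].

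### 3.1 The complex domain of ellipticity

For a convex body $A\subset\mathbb R^N$ with $0\in\operatorname{int}A$, set
$$
\Omega_A=\{z\in\mathbb C^N:1+a\cdot z\neq0\ \text{ for all }a\in A\},\qquad \gamma(E,A)=\frac{\operatorname{cap}(E,\Omega_A)}{(2\pi)^NN!}.
$$
Since $A$ is convex and contains $0$, a point $z$ lies in $\Omega_A$ exactly when $a\cdot z\notin(-\infty,-1]$ for all $a\in A$. Let $\chi$ be the conformal map of $\mathbb C\setminus(-\infty,-1]$ onto the unit disc whose inverse is $w\mapsto4w/(1-w)^2$. Put
$$
\rho(z)=\max_{a\in A}|\chi(a\cdot z)|,\qquad \Omega_{A,r}=\{z\in\Omega_A:\rho(z)<r\},\qquad 0<r<1.
$$
A domain is *strictly hyperconvex* if it has the form $\{\varrho<0\}$, where $\varrho$ is a continuous psh exhaustion function, with values in $(-\infty,1)$, of a bounded domain.

**Lemma 1.** *The sets $\Omega_{A,r}$ are strictly hyperconvex, starlike about $0$, and relatively compact in $\Omega_A$. For every compact $E\subset\Omega_A$,*
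$$
\operatorname{cap}(E,\Omega_{A,r})\downarrow\operatorname{cap}(E,\Omega_A)\qquad\text{as } r\uparrow1.
$$

*Proof.* The function $\rho$ is continuous and psh. The Koebe function maps each disc $\{|w|<r\}$ onto a starlike set, so $\Omega_{A,r}$ is starlike. The set $\{\rho\le r\}$ is closed in $\mathbb C^N$, and it is bounded because $A$ contains a ball about $0$. For $r<r'<1$, the function $(\rho-r)/(r'-r)$ on $\Omega_{A,r'}$ shows strict hyperconvexity.

Fix $r_0<1$ with $\rho<r_0$ on $E$. Put $h=(\rho-1)/(1-r_0)$ and $t=2(1-r)/(1-r_0)$, and take $r$ so close to $1$ that $t<1$. Let $v$ be psh on $\Omega_{A,r}$ with $-1\le v\le0$. Define
$$
\tilde v=\max\{h,(1-t)v-t\}\ \text{ on }\Omega_{A,r},\qquad \tilde v=h\ \text{ on the rest of }\Omega_A.
$$
Since $h=-t/2$ on $\partial\Omega_{A,r}$, we have $\tilde v=h$ near this boundary. Thus $\tilde v$ is psh on $\Omega_A$, with values in $[-1,0]$. Near $E$ we have $h<-1$, so $\tilde v=(1-t)v-t$ there. It follows that
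$$
\operatorname{cap}(E,\Omega_A)\ge(1-t)^N\operatorname{cap}(E,\Omega_{A,r}).
$$
Monotonicity in the domain completes the proof. $\square$

### 3.2 Upper estimate for the solution manifold

Let $J:H^\infty(G)\to C(E)$ be the restriction map. We write $d_n(J)$ for the width in $C(E)$ of the image of the unit ball, and $a_n(J)$ for the distance from $J$ to the operators of rank at most $n$. These numbers differ by a factor $O(\sqrt n)$. We use the following result.

**Theorem A ([3, Theorem 1.1]).** *If $G\subset\mathbb C^N$ is strictly hyperconvex and $E\subset G$ is compact and not pluripolar, then*
$$
\lim_{n\to\infty}\frac{-\log d_n(J)}{n^{1/N}}=\lim_{n\to\infty}\frac{-\log a_n(J)}{n^{1/N}}=2\pi\Big(\frac{N!}{\operatorname{cap}(E,G)}\Big)^{1/N}.
$$

**Proposition 1.** *Under Assumption 1, for every $f\in V^*$,*
$$
\liminf_{n\to\infty}\frac{-\log d_n(\mathcal M)}{n^{1/N}}\ge\gamma(\Gamma,Q)^{-1/N}.
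$$

*Proof.* Let $V_{\mathbb C}$ be the complexification of $V$. For a unit vector $v\in V_{\mathbb C}$,
$$
\langle(I+z\cdot B)v,v\rangle=\int_D\bar a\,(1+b\cdot z)|\nabla v|^2
$$
belongs to the compact convex set $1+Q\cdot z$. For $z\in\Omega_Q$ this set omits $0$. By the Lax–Milgram lemma, $I+z\cdot B$ is invertible. Hence $u$ extends holomorphically to $\Omega_Q$, and its norm is bounded by some $M_r$ on $\Omega_{Q,r}$.

Take $r$ with $\Gamma\subset\Omega_{Q,r}$, and let $J:H^\infty(\Omega_{Q,r})\to C(\Gamma)$ be the restriction. Choose functionals $\lambda_i$ and functions $q_i$ with $\|J-\sum_{i\le n}\lambda_i\otimes q_i\|\le2a_n(J)$. Define $u_i\in V_{\mathbb C}$ by $\langle u_i,v\rangle=\lambda_i(\langle u(\cdot),v\rangle)$. Testing with unit vectors $v$ gives
$$
\sup_{y\in\Gamma}\Big\|u(y)-\sum_{i\le n}q_i(y)u_i\Big\|\le2M_r\,a_n(J).
$$

It remains to pass to a real subspace of the same dimension. Let $P$ be the orthogonal projector onto the complex span of the $u_i$, and put $S=(P+\overline P)/2$. This operator is real, satisfies $0\le S\le I$, and has trace at most $n$. Its eigenvectors with eigenvalue greater than $n/(n+1)$ span a real space $W$ of dimension at most $n$. For real $v$,
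$$
\operatorname{dist}(v,W)^2\le(n+1)\langle(I-S)v,v\rangle=(n+1)\|v-Pv\|^2.
$$
Therefore $d_n(\mathcal M)\le2M_r\sqrt{n+1}\,a_n(J)$. Apply Theorem A, then let $r\uparrow1$ using Lemma 1. $\square$

## 4 Asymptotic analysis for a general class of rational kernels

Let $A,E\subset\mathbb R^N$ be compact, with $1+a\cdot x>0$ on $A\times E$. Define
$$
\delta_n(A,E)=\inf_{p_i\in C(A),\,q_i\in C(E)}\ \max_{a\in A,\,x\in E}\Big|\frac1{1+a\cdot x}-\sum_{i=1}^np_i(a)q_i(x)\Big|,
$$
where the functions may be complex valued. Clearly $\delta_n(A,E)=\delta_n(E,A)$. Our aim is to show that the kernel is as hard to approximate as the whole class of holomorphic functions on $\Omega_A$.

We begin with a crude approximation. Suppose that $\operatorname{Re}(1+a\cdot x)>0$ on a compact set of pairs $(a,x)$. For large $M$ we then have $|1-(1+a\cdot x)/M|\le q<1$ on this set. The geometric series gives
$$
\Big|\frac1{1+a\cdot x}-\pi_k(a,x)\Big|\le Cq^k,\qquad \pi_k(a,x)=\frac1M\sum_{j=0}^k\Big(1-\frac{1+a\cdot x}{M}\Big)^j.\tag{4.1}
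$$
Here $\pi_k$ is a polynomial of degree at most $k$ in $a$.

For a convex body $A$, let $A_\delta$ be its closed $\delta$-neighborhood in $\mathbb C^N$. We need two classical facts.

* **Bernstein–Walsh–Siciak inequality** [11, Chapter 5]. The extremal function of a convex body is continuous. Hence for each $\eta>0$ there is $\delta>0$ such that $\max_{A_{\delta}}|p|\le e^{\eta k}\max_A|p|$ for all $k$ and all polynomials $p$ of degree at most $k$.
* **Ehrenpreis–Martineau theorem** [10, Theorem 4.5.3]. Let $L\subset\mathbb C^N$ be compact and convex. Let $H$ be entire, with $|H(\zeta)|\le C\exp(\max_{a\in L}\operatorname{Re}a\cdot\zeta)$. Then $H(\zeta)=\mu(e^{a\cdot\zeta})$ for a linear functional $\mu$ on the entire functions of $a$. Moreover, $\mu$ is continuous for the supremum norm on every neighborhood of $L$.

**Lemma 2.** *Let $A$ be a convex body with $0\in\operatorname{int}A$, and let $E\subset\mathbb R^N$ be compact with $1+a\cdot x>0$ on $A\times E$. There is $q<1$ with the following property. For every $\eta>0$ there are $r<1$ and $C$ such that $E\subset\Omega_{A,r}$, and such that for every $k$ and every $F$ in the unit ball of $H^\infty(\Omega_{A,r})$ there is a complex measure $\nu$ on $A$ with*
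$$
\|\nu\|\le Ce^{\eta k},\qquad \max_{x\in E}\Big|F(x)-\int_A\frac{d\nu(a)}{1+a\cdot x}\Big|\le Ce^{\eta k}q^k.
$$

*Proof.* Fix $\delta_0$ with $\operatorname{Re}(1+a\cdot x)>0$ on $A_{\delta_0}\times E$, and let $q$ be given by (4.1) on this set. Given $\eta$, choose $\delta\le\delta_0/2$ so that the Bernstein–Walsh–Siciak inequality holds on $A_{2\delta}$.

*Step 1: the Borel transform.* For a unit vector $\zeta\in\mathbb C^N$, the set $\Sigma_\zeta=-A\cdot\zeta\subset\mathbb C$ is compact, convex and contains $0$. Let $R=\max_A|a|$. If $\operatorname{dist}(s,\Sigma_\zeta)\ge\delta$, then $z=\zeta/s$ satisfies
$$
|z|\le1/\delta,\qquad |1+a\cdot z|\ge\delta/(\delta+R)\quad\text{for all }a\in A.
$$
These inequalities define a compact subset of $\Omega_A$. Choose $r$ so that $\Omega_{A,r}$ contains this subset and $E$.

Let $F\in H^\infty(\Omega_{A,r})$ have the homogeneous expansion $\sum_jF_j$ at $0$, and put $\widehat F=\sum_jF_j/j!$. This function is entire. For $\tau>0$,
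$$
\widehat F(\tau\zeta)=\frac1{2\pi i}\oint e^{\tau s}F(\zeta/s)\,\frac{ds}{s}.
$$
The formula holds first on a large circle, by termwise integration. We then deform the circle to the curve $\operatorname{dist}(s,\Sigma_\zeta)=\delta$. This gives, for all $\zeta\in\mathbb C^N$,
$$
|\widehat F(\zeta)|\le C\|F\|\exp\Big(\max_{a\in A_\delta}\operatorname{Re}(-a\cdot\zeta)\Big).
$$

*Step 2: a representing measure near $A$.* By the Ehrenpreis–Martineau theorem, there is a functional $\mu_F$ on polynomials with
$$
\mu_F\big((-a\cdot\zeta)^j\big)=F_j(\zeta),\qquad|\mu_F(p)|\le C_F\max_{A_{2\delta}}|p|.
$$
For fixed $p$, the number $\mu_F(p)$ is a finite linear combination of Taylor coefficients of $F$. It therefore depends continuously and linearly on $F$. By the uniform boundedness principle we may take $C_F=C\|F\|$. By the Hahn–Banach theorem, $\mu_F$ is represented by a measure $\mu$ on $A_{2\delta}$ with $\|\mu\|\le C\|F\|$.

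Summing over $j$ gives
$$
F(z)=\int\frac{d\mu(a)}{1+a\cdot z}\tag{4.2}
$$
for small $z$. For $x\in E$, both sides are analytic along the segment from $0$ to $x$. For the left side this holds because $\Omega_{A,r}$ is starlike, and for the right side because $2\delta\le\delta_0$. Hence (4.2) holds on $E$.

*Step 3: moving the measure to $A$.* Let $\|F\|\le1$. For polynomials $p$ of degree at most $k$ we have $|\int p\,d\mu|\le Ce^{\eta k}\max_A|p|$. So there is a measure $\nu$ on $A$, with $\|\nu\|\le Ce^{\eta k}$, that agrees with $\mu$ on these polynomials. In particular $\mu$ and $\nu$ agree on $\pi_k(\cdot,x)$. By (4.1) and (4.2), the error in the statement is at most $C(\|\mu\|+\|\nu\|)q^k$. $\square$

We can now prove the main result of this section.

**Theorem 1.** *Let $A$ and $E$ be as in Lemma 2, with $E$ not pluripolar. Then*
$$
\lim_{n\to\infty}\frac{-\log\delta_n(A,E)}{n^{1/N}}=\gamma(E,A)^{-1/N}.
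$$

*Proof.* Put $\beta=\gamma(E,A)^{-1/N}$, which is positive and finite by Lemma 1. Let $J_r:H^\infty(\Omega_{A,r})\to C(E)$ be the restriction. The functions $z\mapsto1/(1+a\cdot z)$, $a\in A$, form a bounded continuous family in $H^\infty(\Omega_{A,r})$. Hence $\delta_n\le C_r\,a_n(J_r)$. Theorem A and Lemma 1 show that the lower limit is at least $\beta$.

Conversely, integrate a separated approximation of the kernel against the measure $\nu$ of Lemma 2. This gives
$$
d_n(J_r)\le Ce^{\eta k}(\delta_n+q^k)\qquad\text{for all }n,k.\tag{4.3}
$$
Take $k=\lceil Tn^{1/N}\rceil$ with $T=2\beta/|\log q|$. Note that $T$ does not depend on $\eta$. Since $\operatorname{cap}(E,\Omega_{A,r})\ge\operatorname{cap}(E,\Omega_A)$, Theorem A gives
$$
d_n(J_r)\ge\exp\big(-(\beta+o(1))n^{1/N}\big).
$$
If $\eta T<\beta/2$, the term $Ce^{\eta k}q^k$ in (4.3) is therefore $o(d_n(J_r))$. Thus the upper limit is at most $\beta+\eta T$. Let $\eta\to0$. $\square$

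The symmetry of $\delta_n$ now yields a reciprocity law for capacities.

**Corollary 1.** *Under Assumption 1, $\gamma(\Gamma,Q)=\gamma(Q,\Gamma)$.*

## 5 Asymptotic convergence rates of optimal and greedy reduced spaces

### 5.1 Recovering the kernel from the solutions

Let $E\subset Q$ be compact. For each $k\ge1$, the real polynomials of degree at most $k$, restricted to $E$, form a space of dimension $m_k\le(k+1)^N$. Choose $m_k$ Fekete points, that is, points of $E$ that maximize the modulus of the interpolation determinant. By Cramer's rule, their Lagrange functions $L_j$ satisfy $|L_j|\le1$ on $E$.

List the points for $k=1,2,\dots$ consecutively as $c_1,c_2,\dots$. Let $I_k$ be the set of indices belonging to degree $k$. Then
$$
k\le j\le(k+1)^{N+1}\qquad\text{for }j\in I_k.
$$

**Proposition 2.** *Let Assumption 1 hold, and suppose that $E$ is not pluripolar. Suppose that there are unit vectors $\varphi_j\in V$ and a number $p\ge0$ such that, for all large $j$,*
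$$
\max_{i\le N}\|(B_i-c_{j,i})\varphi_j\|\le e^{-j^2},\qquad |\langle g,\varphi_j\rangle|\ge j^{-p}.\tag{5.1}
$$
*Then*
$$
\limsup_{n\to\infty}\frac{-\log d_n(\mathcal M)}{n^{1/N}}\le\gamma(E,\Gamma)^{-1/N}.
$$

*Proof.* The operators $R(y)=(I+y\cdot B)^{-1}$ are self-adjoint and uniformly bounded on $\Gamma$. They satisfy
$$
R(y)\varphi_j-\frac{\varphi_j}{1+c_j\cdot y}=-\frac{R(y)\big(y\cdot(B-c_j)\big)\varphi_j}{1+c_j\cdot y}.
$$
Since $\langle u(y),\varphi_j\rangle=\langle g,R(y)\varphi_j\rangle$, we obtain, uniformly on $\Gamma$,
$$
\frac1{1+c_j\cdot y}=\frac{\langle u(y),\varphi_j\rangle}{\langle g,\varphi_j\rangle}+O\big(j^pe^{-j^2}\big).\tag{5.2}
$$
Next, interpolate the polynomial $\pi_k(\cdot,y)$ of (4.1) at the Fekete points of degree $k$. Uniformly in $c\in E$ and $y\in\Gamma$, this gives
$$
\frac1{1+c\cdot y}=\sum_{j\in I_k}\frac{L_j(c)}{1+c_j\cdot y}+O(m_kq^k).\tag{5.3}
$$

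Let $W$ be a space of dimension at most $n$ that approximates $\mathcal M$ to within $\varepsilon$, and let $(e_i)$ be an orthonormal basis of $W$. Each function $\langle u(\cdot),\varphi_j\rangle$ is within $\varepsilon$ of a linear combination of the functions $\langle u(\cdot),e_i\rangle$. Insert these combinations in (5.2) and (5.3). The result is a separated approximation of the kernel with at most $n$ terms. Hence there is a fixed exponent $p'$ such that, for all $n$ and all large $k$,
$$
\delta_n(\Gamma,E)\le C(k+1)^{p'}\big(d_n(\mathcal M)+q^k\big).
$$
Apply Theorem 1 with $A=\Gamma$. Take $k=\lceil Tn^{1/N}\rceil$, where $T|\log q|>\gamma(E,\Gamma)^{-1/N}$. The term containing $q^k$ is then negligible, and the claim follows. $\square$

Approximate eigenvectors as in (5.1) exist at every point of the essential range.

**Lemma 3.** *For every sequence $(c_j)$ in $K$ there is an orthonormal sequence $(\varphi_j)$ in $V$ that satisfies the first inequality of (5.1).*

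*Proof.* Fix $c\in K$ and $\varepsilon>0$. The set $\{x:|b(x)-c|<\varepsilon\}$ has positive measure, so it has a density point $x_0\in D$. Let $v_h$ be a fixed smooth bump function, rescaled to the ball of radius $h$ about $x_0$ and normalized in $V$. Then $|\nabla v_h|^2\le Ch^{-d}$, and therefore
$$
\|(B_i-c_i)v_h\|^2\le\int_D\bar a\,|b-c|^2|\nabla v_h|^2\le\varepsilon^2+o(1)\qquad(h\to0).
$$
Moreover $v_h\to0$ weakly. Orthonormalizing $v_h$ against finitely many given vectors thus changes it by $o(1)$. We construct $\varphi_j$ inductively in this way, with $c=c_j$ and $\varepsilon=e^{-j^2}/2$. $\square$

### 5.2 The exact rate

We say that a property holds for *almost every* $f$ if there is $f_*\in V^*$ such that, for every $f_0\in V^*$, it holds for $f_0+sf_*$ for Lebesgue almost every $s\in\mathbb R$. Some exceptional set is unavoidable, as $f=0$ shows.

**Theorem 2.** *Let Assumption 1 hold, and put $\gamma=\gamma(\Gamma,Q)=\gamma(Q,\Gamma)$.*

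1. *For every $f$,*
$$
\limsup_{\varepsilon\to0}\frac{n(\varepsilon)}{|\log\varepsilon|^N}\le\gamma(Q,\Gamma).
$$
2. *For almost every $f$,*
$$
\liminf_{\varepsilon\to0}\frac{n(\varepsilon)}{|\log\varepsilon|^N}\ge\gamma(K,\Gamma).
$$
3. *If $K=Q$, then for almost every $f$,*
$$
\lim_{n\to\infty}\frac{-\log d_n(\mathcal M)}{n^{1/N}}=\gamma^{-1/N},\qquad\text{equivalently}\qquad n(\varepsilon)\sim\gamma\,|\log\varepsilon|^N.\tag{5.4}
$$
4. *For every domain $D$, in any space dimension, there is a measurable $b:D\to Q$ such that (5.4) holds with $\bar a=1$ and $f=1$.*

*Proof.* Since $d_n(\mathcal M)$ is monotone, bounds on $-n^{-1/N}\log d_n(\mathcal M)$ translate directly into bounds on $n(\varepsilon)/|\log\varepsilon|^N$. Part 1 thus follows from Proposition 1 and Corollary 1.

In part 2 we may assume that $K$ is not pluripolar, since otherwise $\gamma(K,\Gamma)=0$. Apply Lemma 3 to the Fekete points of $E=K$, and let $f_*$ be represented by $g_*=\sum_jj^{-1}\varphi_j$. For $g=g_0+sg_*$ we have
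$$
\langle g,\varphi_j\rangle=\langle g_0,\varphi_j\rangle+s/j.
$$
The values of $s$ for which this number is smaller than $j^{-3}$ in modulus form an interval of length $2j^{-2}$. By the Borel–Cantelli lemma, (5.1) holds with $p=3$ for almost every $s$. Proposition 2 gives part 2, and part 3 follows from parts 1 and 2.

For part 4, let $(c_j)$ be the Fekete points of $E=Q$. Choose disjoint balls $D_j\subset D$ of radii $r_0j^{-2}$. Set $b=c_j$ on $D_j$, and $b=0$ elsewhere. Let $\varphi_j$ be a fixed nonnegative bump function, rescaled to $D_j$ and normalized in $V$. Then $B_i\varphi_j=c_{j,i}\varphi_j$. By scaling,
$$
\langle g,\varphi_j\rangle=\int_D\varphi_j\ge c\,j^{-(d+2)}
$$
for some $c>0$. Propositions 1 and 2 and Corollary 1 now give (5.4). $\square$

**Remark 1.** Parts 1 and 4 identify $\gamma^{-1/N}$ as the supremum of the constants $c$ for which (1.2) holds on the whole class defined by $Q$. Part 3 applies to the linear coefficient of Example 3. Part 2 shows that the exponent $1/N$ is exact for almost every $f$ whenever $K$ has positive measure, whether or not $K$ is convex.

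### 5.3 Greedy reduced bases

A weak greedy algorithm selects $u_0,u_1,\ldots\in\mathcal M$ so that $\operatorname{dist}(u_n,V_n)\ge\alpha\sigma_n$. Here $\alpha\in(0,1]$ is fixed,
$$
V_n=\operatorname{span}\{u_0,\dots,u_{n-1}\},\qquad \sigma_n=\max_{v\in\mathcal M}\operatorname{dist}(v,V_n).
$$
The general transfer result of [18] preserves the exponent $1/N$ but reduces the constant. A determinant argument, of the kind used in [18, 12], shows that nothing is lost in our setting.

**Corollary 2.** *Whenever (5.4) holds, $-n^{-1/N}\log\sigma_n\to\gamma^{-1/N}$.*

*Proof.* Write $d_j=d_j(\mathcal M)$, so that $\sigma_j\ge d_j>0$. Let $U:\mathbb R^{n+1}\to V$ have the columns $u_0,\dots,u_n$. Its singular values satisfy $s_{j+1}(U)\le\sqrt{n+1}\,d_j$. Their product equals $\prod_{j=0}^n\operatorname{dist}(u_j,V_j)$. Hence
$$
\sum_{j=0}^n\log(\sigma_j/d_j)\le(n+1)\log\big(\sqrt{n+1}/\alpha\big).
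$$
All terms on the left are nonnegative. Fix $\tau\in(0,1)$ and keep only the last $m=\lceil\tau n\rceil$ terms. By monotonicity,
$$
\log\sigma_n\le\log d_{n-m+1}+O(\tau^{-1}\log n).
$$
Let $n\to\infty$, and then $\tau\to0$. $\square$

## 6 The rate constant at high contrast: the case of polytopes

In this section we write $\ell_b(z)=1+b\cdot z$, and $|\cdot|$ applied to a set denotes Lebesgue measure. We use two standard facts about the Monge–Ampère operator, in the manner of [6].

First, let $h$ be the support function of a convex body $H\subset\mathbb R^N$. Then
$$
(dd^c\,h(\operatorname{Im}z))^N=N!\,|H|\,dx,\tag{6.1}
$$
where $dx$ is Lebesgue measure on $\mathbb R^N\subset\mathbb C^N$. Indeed, for smooth convex $h$ the left side has density $N!\det D^2h$. The formula follows by approximation, since the real Monge–Ampère measure of a support function is $|H|\delta_0$.

Second, let $v_1\ge v_2$ be continuous psh functions. Then
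$$
(dd^cv_1)^N\ge(dd^cv_2)^N\quad\text{on }\{v_1=v_2\}.\tag{6.2}
$$
To see this, note that $\max\{v_1,v_2+\varepsilon\}$ equals $v_2+\varepsilon$ near the contact set and converges uniformly to $v_1$ as $\varepsilon\to0$.

### 6.1 Lower bound by a volume

For $y\in\Gamma$, put $Q_y=\{b/\ell_b(y):b\in Q\}$. This set is a projective image of $Q$, and hence a convex body.

**Proposition 3.** *Under Assumption 1,*
$$
\gamma(\Gamma,Q)\ge\frac1{(2\pi^2)^N}\int_\Gamma|Q_y-Q_y|\,dy.
$$

*Proof.* For $z\in\Omega_Q$, the compact convex set $\{\ell_b(z):b\in Q\}$ contains $1$ and omits $0$. Therefore, with principal arguments,
$$
v(z)=\max_{b,b'\in Q}\big(\arg\ell_b(z)-\arg\ell_{b'}(z)\big)
$$
is continuous and psh on $\Omega_Q$, with $0\le v<\pi$.

Let $h_y$ be the support function of $Q_y-Q_y$. For real $y$ near $\Gamma$ and small real $\eta$,
$$
\arg\ell_b(y+i\eta)=\arctan\big(b\cdot\eta/\ell_b(y)\big),
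$$
so that $v(y+i\eta)=h_y(\eta)+O(|\eta|^3)$. Fix $y_0\in\Gamma$ and $\delta>0$. Then $v(z)\ge(1-\delta)h_{y_0}(\operatorname{Im}z)$ in a neighborhood of $y_0$, with equality at real points. By (6.1), (6.2) and continuity in $y_0$,
$$
(dd^cv)^N\ge N!\,|Q_y-Q_y|\,dy\quad\text{on }\Gamma.
$$
Now use $v/\pi-1$ in the definition of capacity. $\square$

Up to normalization, this integral is the Holmes–Thompson volume of $\Gamma$ in the Hilbert geometry of
$$
P=\{y:\ell_b(y)\ge0\ \text{ for all }b\in Q\}.
$$
Vernicos and Walsh [20] showed that the volume of large Hilbert balls in a polytope is governed by its number of flags. We borrow their decomposition into flag simplices and prove that, at high contrast, Proposition 3 is asymptotically an equality.

### 6.2 Asymptotics of the capacity

A flag of a polytope is a chain of faces $F_0\subset F_1\subset\dots\subset F_{N-1}$ with $\dim F_j=j$. By polarity, $P$ and $Q$ have the same number of flags.

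**Theorem 3.** *Let $Q$ be a polytope with $0\in\operatorname{int}Q$, and let $\Lambda=\log\kappa$. As $\kappa\to\infty$,*
$$
\gamma(\Gamma_\kappa,Q)=\frac{\operatorname{Flags}(Q)}{(N!)^2}\binom{2N}{N}\Big(\frac{\Lambda}{2\pi^2}\Big)^N\Big(1+O\Big(\frac{\log\Lambda}{\Lambda}\Big)\Big).
$$

*Proof.* Constants in this proof depend only on $Q$. Let $\ell_1,\dots,\ell_m$ be the functions $\ell_b$ belonging to the vertices of $Q$. They define the facets of $P$, and $\Omega_Q$ consists of the points $z$ with $0\notin\operatorname{conv}\{\ell_i(z)\}$.

*Step 1: coordinates.* Choose a point in the relative interior of each face of $P$, taking $0$ for $P$ itself. A flag, completed by $F_N=P$, then gives points $p_0,\dots,p_N$. The simplices $S=\operatorname{conv}\{p_0,\dots,p_N\}$ cover $P$ and have disjoint interiors. For a fixed flag, write
$$
y=p_0+\sum_{k=1}^Ns_k(p_k-p_{k-1}),\qquad s_0=1,
$$
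so that $S=\{1\ge s_1\ge\dots\ge s_N\ge0\}$.

For each $i$, let $k(i)$ be the least $k$ with $\ell_i(p_k)>0$. Then $\ell_i(p_j)>0$ for all $j\ge k(i)$. Consequently
$$
\ell_i=\sum_{j\ge k(i)}c_{ij}s_j,\qquad c_{i,k(i)}>0,\qquad C^{-1}s_{k(i)}\le\ell_i\le Cs_{k(i)}\ \text{ on }S.\tag{6.3}
$$
Every value $0,\dots,N$ occurs as some $k(i)$. Indeed, some facet misses $F_0$, and for $k\ge1$ some facet contains $F_{k-1}$ but not $F_k$.

Let $\Phi(w)$ be the point with coordinates $s_k=e^{-w_k}$, and set $w_0=0$. The map $\Phi$ is biholomorphic onto its image on any domain in which the values of each $\operatorname{Im}w_k$ lie in an open interval of length $2\pi$. By (6.3), the contrast of a point of $S$ is comparable to $1/s_N$. Thus
$$
\Phi(T_{\Lambda-C})\subset\Gamma_\kappa\cap S\subset\Phi(T_{\Lambda+C}),\qquad T_\Lambda=\{0\le t_1\le\dots\le t_N\le\Lambda\}.
$$

Put $R=\log\Lambda$. Let $T'_\Lambda$ be the part of $T_\Lambda$ where $t_k-t_{k-1}\ge R$ for $k=1,\dots,N$, with $t_0=0$. It is a simplex of volume $(\Lambda-NR)^N/N!$. Whenever $\operatorname{Re}(w_k-w_{k-1})\ge R-2$ for all $k$, formula (6.3) gives
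$$
\ell_i(\Phi(w))=c_{i,k(i)}\,e^{-w_{k(i)}}\big(1+\epsilon_i(w)\big),\qquad |\epsilon_i|+|\nabla\epsilon_i|\le C/\Lambda.\tag{6.4}
$$

Let $e_1,\dots,e_N$ be the standard basis, put $e_0=0$, and define
$$
H=\operatorname{conv}\{e_j-e_k:0\le j,k\le N\}=\Big\{\tau:\ \sum_k\tau_k^+\le1,\ \sum_k\tau_k^-\le1\Big\}.
$$
Its support function is $h(\eta)=\max_{j,k}(\eta_j-\eta_k)$, where $\eta_0=0$. Summing over orthants, we find
$$
|H|=\sum_{p=0}^N\binom Np\frac1{p!\,(N-p)!}=\frac1{N!}\binom{2N}N.
$$

*Step 2: lower bound.* The body $Q_y-Q_y$ is the convex hull of the vectors $\nabla\log\ell_i-\nabla\log\ell_j$. Its volume, multiplied by $dy$, is invariant under changes of coordinates. In the coordinates $t\in T'_{\Lambda-C}$, formula (6.4) shows that this hull is within Hausdorff distance $C/\Lambda$ of $H$. The sets $\Phi(T'_{\Lambda-C})$ belonging to different flags are disjoint. Proposition 3 therefore gives
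$$
\gamma(\Gamma_\kappa,Q)\ge\frac{\operatorname{Flags}(Q)}{(2\pi^2)^N}\,\Big(1-\frac C\Lambda\Big)|H|\,\frac{(\Lambda-C-NR)^N}{N!}.
$$

*Step 3: upper bound near the walls.* By (6.3), there is a fixed $\varrho\in(0,1)$ such that
$$
|\ell_i(\Phi(w))-\ell_i(\Phi(t))|\le\tfrac12\ell_i(\Phi(t))
$$
whenever $t\in T_{\Lambda+C}$ and $\max_k|w_k-t_k|<\varrho$. Hence $\Phi$ maps this polydisc into $\Omega_Q$. The real cube of side $\varrho$ centered at $t$ has a fixed finite capacity in the polydisc. The set $T_{\Lambda+C}\setminus T'_{\Lambda+C}$ is covered by $O(R\Lambda^{N-1})$ such cubes. Its image thus contributes $O(R\Lambda^{N-1})$ to $\operatorname{cap}(\Gamma_\kappa,\Omega_Q)$.

*Step 4: upper bound in the bulk.* Let $E=T'_{\Lambda+C}$ and $\sigma=\pi-C_1/\Lambda$. Define
$$
\phi(w)=\frac{h(\operatorname{Im}w)}{\sigma}+\operatorname{dist}_\infty(\operatorname{Re}w,E)-1,\qquad G=\{\phi<0\}.
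$$
The function $\phi$ is convex, hence psh, and it equals $-1$ on $E$. The domain $G$ is bounded. Let $C_1$ be large. By (6.4), for $w\in G$ the numbers $\ell_i(\Phi(w))$ then lie in a sector of opening less than $\pi$. So $\Phi$ maps $G$ biholomorphically onto a subdomain of $\Omega_Q$.

Let $v$ be psh on $G$ with $-1\le v\le0$, and put $v_\varepsilon=(1-2\varepsilon)v-\varepsilon$ for small $\varepsilon>0$. The set $\{\phi<v_\varepsilon\}$ contains $E$ and is relatively compact in $G$. The comparison principle [5] gives
$$
(1-2\varepsilon)^N\int_E(dd^cv)^N\le\int_G(dd^c\phi)^N.
$$
Hence $\operatorname{cap}(\Phi(E),\Omega_Q)\le\int_G(dd^c\phi)^N$.

By (6.1), the part of $G$ where $\operatorname{Re}w\in\operatorname{int}E$ carries the mass $\sigma^{-N}N!\,|H|\,|E|$. The rest of $G$ is covered by $O(\Lambda^{N-1})$ unit cubes of $\mathbb C^N$. The function $\phi$ is Lipschitz on $\mathbb C^N$ with a bounded constant. By the Chern–Levine–Nirenberg inequality, each cube therefore carries a bounded mass.

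Adding Steps 3 and 4 and summing over the flags, we obtain
$$
\operatorname{cap}(\Gamma_\kappa,\Omega_Q)\le\operatorname{Flags}(Q)\,\sigma^{-N}|H|\,(\Lambda+C)^N+O(R\Lambda^{N-1}).
$$
After division by $(2\pi)^NN!$, this matches Step 2. $\square$

### 6.3 Comparison with earlier rate constants

The $\ell^1$ ball has $2^NN!$ flags and the simplex has $(N+1)!$. For the classes of Examples 1 and 2, the optimal constants in $n(\varepsilon)\sim\gamma|\log\varepsilon|^N$ therefore satisfy, respectively,
$$
\gamma\sim\frac1{N!}\binom{2N}N\Big(\frac{\log\kappa}{\pi^2}\Big)^N,\qquad\quad \gamma\sim\frac{N+1}{N!}\binom{2N}N\Big(\frac{\log\kappa}{2\pi^2}\Big)^N.
$$
For $N=1$ both reduce to $2\pi^{-2}\log\kappa$, in agreement with the asymptotics of Zolotarev numbers [4].

We compare this with the explicit constants available for Example 1. The Neumann series of [2] has error of order $\theta^k$ with $\binom{k+N}{N}$ terms. The analysis of [17] gives the rate $\exp(-(1-o(1))(nN!\prod_i\lambda_i)^{1/N})$ for Legendre expansions on a polyellipse with radii $e^{\lambda_i}$. For the whole class, the admissible radii are those with $e^{\lambda_i}<(\sqrt\kappa+1)/(\sqrt\kappa-1)$. As $\kappa\to\infty$, the resulting coefficients of $|\log\varepsilon|^N$ behave as follows.

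| Approximation | Coefficient of $\lvert\log\varepsilon\rvert^N$ |
|---|---|
| Neumann series [2] | $(\kappa/2)^N/N!$ |
| Quasi-optimal Legendre expansion [17] | $(\sqrt\kappa/2)^N/N!$ |
| Optimal spaces (Theorems 2 and 3) | $\binom{2N}N(\pi^{-2}\log\kappa)^N/N!$ |

By part 4 of Theorem 2, no choice of linear spaces improves the last line on this class.

## 7 Concluding remarks

We have determined the optimal constant in the estimate (1.2), for any number of parameters and any convex set of coefficient values. It is the exact rate for almost every forcing term when the coefficients fill that set, and greedy reduced bases then attain it. For polytopes, its growth at high contrast is explicit.

Two questions are not settled here. If the range $K$ is not convex, Theorem 2 confines the constant of an individual problem between the capacities of $K$ and of its convex hull, without identifying it. For pluripolar $K$, which includes the piecewise constant coefficients of [2], the lower bound is void and the decay can be much faster. Also, our limits are taken first in $\varepsilon$ and then in $\kappa$. Estimates that are sharp uniformly in both would require a quantitative version of Theorem A.
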